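\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{open}{Open Question}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Fluctuations for the SSEP with arbitrary slow bonds]{Non-equilibrium fluctuations\\ for the SSEP with arbitrary slow bonds}
\author{Claude}
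\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-equilibrium fluctuations of the density, the current and a tagged particle for the symmetric simple exclusion process on $\Z$ with arbitrary rates in $(0,1]$, which may depend on the scaling parameter $n$. Along subsequences, the limit is described by a resistance measure and by a Fano factor in $[1/3,1]$ at each of its atoms. This factor is invisible in the hydrodynamic limit and in equilibrium. For one slow bond of rate $\alpha n^{-\beta}$ the result covers every $\beta>0$ and answers two questions of Erhard, Franco, Gon\c calves, Neumann and Tavares, who treated the density for $\beta=1$. We also prove that, given the initial profile, convergence of the initial field is enough for convergence of the process exactly when $\beta=1$ or $|\beta-1|\ge 1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

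For many interacting particle systems, the fluctuations around the hydrodynamic limit are understood only in equilibrium. The symmetric simple exclusion process (SSEP) is an exception, because its correlation functions solve closed equations; see \cite{Ravi,JL1}. The usual argument, however, needs good uniform bounds on these functions. Such bounds require regular initial data, and they deteriorate when some bonds are much slower than others.

The basic example is the SSEP in which one bond has rate $\alpha n^{-\beta}$ and all others have rate one. Its hydrodynamic equation is the heat equation, with no boundary condition if $\beta<1$, a Robin condition if $\beta=1$, and a Neumann condition if $\beta>1$ \cite{FGN1,FGN2}. The equilibrium fluctuations in the three regimes were found in \cite{FGN2}. Out of equilibrium, Erhard, Franco, Gon\c calves, Neumann and Tavares \cite{EFGNT} obtained the density fluctuations for $\beta=1$. They assume that the initial field converges, that the initial means are within $O(1/n)$ of the profile, and that the initial correlations are $O(1/n)$. Their Open Questions 2 and 3 ask for the current and the tagged particle, and for $\beta\ne1$.

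With many slow bonds, the hydrodynamic limit is governed by an operator $\frac{d}{du}\frac{d}{dW}$ \cite{FJL,FL}, and the equilibrium fluctuations were studied in \cite{FSV}. The closest non-equilibrium result known to us is that of Jara and Landim \cite{JL2}. It gives the finite-dimensional limits of the density and of a tagged particle for i.i.d.\ rates bounded away from zero and infinity, starting from a product measure with a smooth profile. In another direction, Liggett \cite{Lig} and Vandenberg-Rodes \cite{VR} used negative dependence to prove asymptotic normality of the current at one time from deterministic initial states. The general theorem of \cite{VR} allows inhomogeneous rates but does not identify the variance.

Here we allow arbitrary rates in $(0,1]$ and arbitrary measurable profiles. We separate the fluctuations inherited from the initial state from those created by the dynamics. The second part converges with no hypothesis on the initial state beyond the existence of a profile (Theorem~\ref{thm:Z}). A variance bound and the convergence of the initial field then give the density, the current and the tagged particle (Theorem~\ref{thm:main}). For one slow bond we find the exact set of $\beta$ for which the variance bound can be dropped (Theorem~\ref{thm:one}). This set contains $\beta=1$, so both quantitative hypotheses of \cite{EFGNT} are unnecessary there.

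The limit is not determined by the hydrodynamic equation. At a macroscopic barrier the noise depends on how the resistance is shared among microscopic bonds, through one number $F\in[1/3,1]$. Such a dependence is expected in physics. The value $1/3$ is that of a long SSEP between reservoirs \cite{DDR}, barriers in series are treated semiclassically in \cite{dJB}, and \cite{SJSS} uses macroscopic fluctuation theory to compute current statistics that depend on the number of adjacent slow bonds. We prove that, at the level of Gaussian fluctuations, $F$ is the only additional parameter.

Section~\ref{s2} contains the statements. In Section~\ref{s3} we study one random walk; the convergence results there are of the classical type of \cite{Stone}, and we prove them because we need infinite resistances and discrete gradients. Section~\ref{s4} is the core of the paper. Correlations need not vanish inside a barrier, so a uniform decay estimate is not available. We show instead that they vanish when one of the two sites is away from the barriers, and that on short intervals they are close to those of a stationary open system. The tools are Andjel's inequality \cite{And} and the two-particle Duhamel formula, which is also the starting point of \cite{EFGNT}. In Section~\ref{s5} we prove the general theorems from the mild form of the dynamics, an approach that goes back to Nagy \cite{Nagy} for hydrodynamics. Section~\ref{s6} treats one slow bond.

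\section{Statement of results}\label{s2}

\subsection{The model}
For each $n$ fix rates $\xi^n_x\in(0,1]$, $x\in\Z$. The process $\eta_t\in\{0,1\}^\Z$, $0\le t\le T$, exchanges the occupation variables at $x$ and $x+1$ at rate $c_x=n^2\xi_x^n$. We realize it by the stirring construction, with one Poisson clock per bond. Let $J_t(x)$ be the net number of particles that have jumped from $x$ to $x+1$ by time $t$. Define the resistances and the resistance measure by
\[
r_x=\frac1{n\xi^n_x}=\frac n{c_x}\ \ge\ \frac1n,\qquad W_n=\sum_{x\in\Z}r_x\,\delta_{x/n}.
\]

We identify $g:\Z\to\R$ with the step function $u\mapsto g(\lceil nu\rceil)$. Thus $\|g\|_p$ and $\la\cdot,\cdot\ra$ refer to $L^p(\R)$, and $\la f,g\ra=\frac1n\sum_xf(x)g(x)$. A function $f$ on $\R$ is read on the lattice as $x\mapsto f(x/n)$. Put
\begin{gather*}
\nabla g(x)=g(x+1)-g(x),\qquad Dg(x)=\frac{\nabla g(x)}{r_x},\qquad V(g)=\sum_x|\nabla g(x)|,\\
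\A_ng(x)=n\big(Dg(x)-Dg(x-1)\big),\qquad \mc E_n(g)=\sum_xr_x\,Dg(x)^2 .
\end{gather*}
The operator $\A_n$ generates the random walk $\mb X$ of one particle. Its semigroup is $P_t=P_t^n$ and its symmetric kernel is $p_t(x,y)$.

The initial laws $\mu_n$ are \emph{associated} with a measurable profile $\rho_0:\R\to[0,1]$ if $\la\eta_0,f\ra\to\int\rho_0f$ in probability for every $f\in C_c(\R)$. We write $\rho^n_t(x)=\E\eta_t(x)=P_t\rho_0^n(x)$. The density fluctuation field is
\[
\Y^n_t(f)=\frac1{\sqrt n}\sum_xf(x)\big(\eta_t(x)-\rho_t^n(x)\big).
\]

\subsection{Limits of the rates}
Let $(\mb X,\mb Y)$, with $\mb X<\mb Y$, be the positions in the system with two particles. For an interval $I=[v,w)$ and $n$ large, set
\[
a=\lceil nv\rceil,\quad b=\lceil nw\rceil,\quad R=W_n(I),\quad \theta_x=\frac{r_x}{R},\quad h(x)=\sum_{a\le z<x}\theta_z .
\]
Let $\tau$ be the first time at which $\mb X=a$ or $\mb Y=b$, and define
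\begin{equation}\label{Fn}
F_n(I)=1-2\sum_{a\le x<b}\theta_x\,\mb E_{(x,x+1)}\big[h(\mb X_\tau)h(\mb Y_\tau)\big].
\end{equation}
This number depends only on the rates in $I$. It can be interpreted as the Fano factor (variance over mean) of the long-time current through $I$ between an empty and a full reservoir, but we only use \eqref{Fn}.

\begin{definition}\label{def:rates}
Let $U\subset\R$ be open, $W$ a Radon measure on $U$, and $F$ a function on the atoms of $W$. Call $[v,w)$ \emph{regular} if $v<w$, $[v,w]\subset U$, and $v,w$ are not atoms. The rates \emph{converge to} $(U,W,F)$ if:
\begin{enumerate}[(i)]
\item $W_n\to W$ vaguely on $U$;
\item $W_n(O)\to\infty$ for every open interval $O\not\subset U$;
\item for every atom $u$ and every $\kappa>0$, there is a regular interval $I\ni u$ of length at most $\kappa$ with $\limsup_n|F_n(I)-F(u)|\le\kappa$.
\end{enumerate}
\end{definition}

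Atoms of $W$ are permeable barriers, and points outside $U$ are impermeable ones. The next proposition, proved in Appendix~\ref{app}, shows that convergence of the rates is not a real restriction.

\begin{proposition}\label{prop:F}
\begin{enumerate}[\rm(a)]
\item Every sequence of rates has a convergent subsequence.
\item One always has $1/3\le F\le1$. If {\rm(i)} holds and $r_{x_n}\to W(\{u\})$ for some $x_n$ with $x_n/n\to u$, then {\rm(iii)} holds at the atom $u$ with $F(u)=1$.
\item For each $\alpha>0$, every value $F(0)\in[1/3,1]$ occurs with $U=\R$ and $W=du+\alpha^{-1}\delta_0$.
\end{enumerate}
\end{proposition}

For example, a stationary ergodic environment $(\xi_x)$ with $E[1/\xi_0]<\infty$ gives $U=\R$ and $W=E[1/\xi_0]\,du$ almost surely. One slow bond, $\xi^n_0=\alpha n^{-\beta}$ and $\xi^n_x=1$ for $x\neq0$, gives
\begin{equation}\label{three}
\begin{aligned}
0<\beta<1:&\quad U=\R,&&W=du;\\
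\beta=1:&\quad U=\R,&&W=du+\alpha^{-1}\delta_0,\quad F(0)=1;\\
\beta>1:&\quad U=\R\setminus\{0\},&&W=du.
\end{aligned}
\end{equation}

\subsection{Semigroup and Ornstein--Uhlenbeck process}
If the distributional derivative of $f$ on $U$ is a measure $q\,W$, we write $\nabla_Wf=q$. Consider the form
\[
\mc E(f)=\int_U(\nabla_Wf)^2\,dW
\]
on those $f\in L^2(\R)$ for which $\nabla_Wf$ exists and lies in $L^2(W)$. This form is closed. It is densely defined because $W\ge du$ on $U$. Let $\A$ be its generator and $T_t=e^{t\A}$. In the cases \eqref{three}, $T_t$ is the heat semigroup with no boundary condition, with the Robin condition, and with the Neumann condition, respectively.

By Lemma~\ref{lem:semi}, $T_t$ extends to bounded functions. For $t>0$, the profile $\rho_t=T_t\rho_0$ has one-sided limits on $U$ and is continuous there away from the atoms. With $\chi(\rho)=\rho(1-\rho)$, put
\begin{equation}\label{sigma}
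\sigma_t(u)=\chi(\rho_t(u^-))+\chi(\rho_t(u^+))+F(u)\big(\rho_t(u^+)-\rho_t(u^-)\big)^2\in[0,1].
\end{equation}
Away from the atoms this means $\sigma_t=2\chi(\rho_t)$. Let $\mc N$ be the Gaussian white noise on $(0,T)\times U$ with intensity $\sigma_s(u)\,ds\,W(du)$, and set
\begin{equation}\label{Z}
\mc Z_t(f)=\int_0^t\!\!\int_U\nabla_WT_{t-s}f(u)\,\mc N(ds,du).
\end{equation}
This is the Ornstein--Uhlenbeck process with drift $\A$ started from zero. The factor $F(u)$ contributes only when the profile jumps at $u$, so it plays no role in equilibrium.

\subsection{Non-equilibrium fluctuations}
Let $\mc B$ be the space of integrable functions of bounded variation. Write $H_u=\one_{(u,\infty)}$ on $\R$ and $H^n_y(x)=\one_{\{x>y\}}$ on $\Z$. A sequence $f_n:\Z\to\R$ is \emph{admissible with limit $f$} in either of two cases:
\begin{itemize}
\item $f\in\mc B$ and $f_n(x)=f(x/n)$;
\item $f=H_u$ and $f_n=H^n_{x_n}$ with $x_n/n\to u$.
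\end{itemize}
For $V(f)<\infty$ define
\[
\mc Z^n_t(f)=\frac1{\sqrt n}\sum_x\nabla f(x)\big(J_t(x)-\E[J_t(x)\mid\eta_0]\big).
\]
For summable $f$, this is the density field centred at $\E[\eta_t\mid\eta_0]$.

\begin{theorem}[Fluctuations created by the dynamics]\label{thm:Z}
Suppose that the rates converge to $(U,W,F)$ and that $\mu_n$ is associated with $\rho_0$. Let $f^1_n,\dots,f^k_n$ be admissible with limits $f^1,\dots,f^k$. Then the conditional law of $(\mc Z^n(f^j_n))_{j\le k}$ given $\eta_0$ converges weakly on $\mc D([0,T],\R^k)$, in probability, to the law of the continuous process $(\mc Z(f^j))_{j\le k}$.
\end{theorem}

To include the initial fluctuations we use two conditions.
\begin{itemize}
\item[\bf(V)] There is $C$ such that $\E[\Y_0^n(g)^2]\le C(\|g\|_1^2+\|g\|_2^2)$ for all $n$ and all summable $g$.
\item[\bf(C)] $\Y^n_0(f)$ converges in distribution for every $f$ in a linear subspace of $\mc B$ that is dense in $L^1\cap L^2$.
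\end{itemize}
The bound $|\Cov(\eta_0(x),\eta_0(y))|\le c/n$ for $x\ne y$, assumed in \cite{EFGNT}, implies (V). Both conditions hold for deterministic configurations, and for product measures with a piecewise continuous profile. Under (V) and (C), the limit of $\Y_0^n$ extends by continuity to a linear random field $\Y_0$ on $L^1\cap L^2$. It need not be Gaussian, and we take it independent of $\mc N$.

For the tagged particle, fix sites $o_n$ with $o_n/n\to o$. Let $X^n_t$ be the position of the particle that is initially the rightmost one in $(-\infty,o_n]$, with $X^n_t=-\infty$ if there is none. Define the nondecreasing functions
\[
m^n_t(x)=n\big\la H^n_{o_n}-P_tH^n_x,\rho^n_0\big\ra,\qquad m_t(u)=\int(H_o-T_tH_u)\,\rho_0 ,
\]
with $m^n_t(-\infty)=-\infty$. The centring is $\bar x^n_t=\max\{x:m^n_t(x)\le0\}$.

\begin{theorem}[Density, current and tagged particle]\label{thm:main}
In the setting of Theorem~\ref{thm:Z}, assume {\rm(V)} and {\rm(C)}. The following limits hold in distribution, any finite number of them jointly, and the first two in $\mc D([0,T],\R)$.
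\begin{enumerate}[\rm(a)]
\item For $f\in\mc B$, \ $\Y^n_t(f)\to\Y_0(T_tf)+\mc Z_t(f)$.
\item If $x_n/n\to u$, then
\[
\frac{J_t(x_n)-\E J_t(x_n)}{\sqrt n}\to\Y_0(T_tH_u-H_u)+\mc Z_t(H_u).
\]
\item Let $t>0$ be such that $m_t$ has exactly one zero $u_t$. Then
\[
\frac{m_t^n(X^n_t)}{\sqrt n}\to\mc H_t:=\Y_0(T_tH_{u_t}-H_o)+\mc Z_t(H_{u_t}).
\]
If moreover $u_t\in U$ and $\rho_t$ is continuous and positive at $u_t$, then
\[
\frac{X^n_t-\bar x^n_t}{\sqrt n}\to\frac{\mc H_t}{\rho_t(u_t)} .
\]
\end{enumerate}
\end{theorem}

In (b) the bond may be a slow one. For $\beta=1$ in \eqref{three}, parts (b) and (c) answer Open Question 2 of \cite{EFGNT}: the scaling remains $\sqrt n$.

\subsection{One slow bond}
Fix $\alpha,\beta>0$ and take the rates of \eqref{three}, for $n$ large. As in \cite{FGN2,EFGNT}, let $\mc S_\beta$ be the space of functions that agree with a Schwartz function on each of $(-\infty,0]$ and $(0,\infty)$ and satisfy, for all $k\ge0$,
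\begin{align*}
f^{(k)}(0^+)&=f^{(k)}(0^-)&&\text{if }\beta<1,\\
f^{(2k+1)}(0^\pm)&=\alpha\big(f^{(2k)}(0^+)-f^{(2k)}(0^-)\big)&&\text{if }\beta=1,\\
f^{(2k+1)}(0^\pm)&=0&&\text{if }\beta>1.
\end{align*}
It is a nuclear Fr\'echet space, being closed in a product of two half-line Schwartz spaces.

\begin{theorem}[One slow bond]\label{thm:one}
Let $\mu_n$ be associated with a measurable profile, and suppose that $\Y^n_0$ converges in distribution in $\mc S_\beta'$ to $\Y_0$.
\begin{enumerate}[\rm(a)]
\item For every $\beta>0$, under {\rm(V)}, $\Y^n$ converges in distribution in $\mc D([0,T],\mc S'_\beta)$ to $\Y_t(f)=\Y_0(T_tf)+\mc Z_t(f)$, with $\Y_0$ and $\mc Z$ independent.
\item If $\beta=1$ or $|\beta-1|\ge1/2$, the same holds without {\rm(V)}.
\item If $0<|\beta-1|<1/2$, then {\rm(V)} cannot be dropped. There are $\mu_n$ associated with the profile $1/2$, with $\rho^n_0\equiv1/2$ and with $\Y^n_0$ converging to white noise, such that $|\Y^n_t(f)|\to\infty$ in probability for some $f\in\mc S_\beta$ and $t>0$.
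\end{enumerate}
\end{theorem}

Part (a) answers Open Question 3 of \cite{EFGNT}. For $\beta=1$ we have
\[
\sigma_t(0)=\rho_t(0^-)(1-\rho_t(0^+))+\rho_t(0^+)(1-\rho_t(0^-)),
\]
so the limit is the process of \cite{EFGNT}. Part (b) is then their main theorem with its hypothesis (A) removed.

We do not address their first question, on criteria for the convergence of the initial field. Our method also leaves the following open.

\begin{open}
Does Theorem~\ref{thm:Z} extend to rates $\xi^n_x$ that are not uniformly bounded above, such as the rescaled heavy-tailed environments of \cite{FJL}?
\end{open}

\section{Estimates on the random walk}\label{s3}

Throughout, $C$ denotes constants that do not depend on $n$.

\subsection{Estimates valid for all rates}

\begin{lemma}\label{lem:rw}
Let $t>0$, let $g$ be bounded, and let $V(f)<\infty$.
\begin{enumerate}[\rm(a)]
\item $\mb E_x(\mb X_t-x)^2\le2n^2t$. If $a\le x\le b$, the hitting time of $\{a,b\}$ from $x$ has mean at most $\frac{b-a}n\sum_{a\le z<b}r_z$.
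\item $\|DP_tg\|_\infty\le\min\{\|Dg\|_\infty,\sqrt{2/t}\,\osc(g)\}$ and $V(P_tf)\le V(f)$.
\item With an absolute constant $C$,
\[
\mc E_n(P_tf)\le\frac{CV(f)^2}{t^{1/2}},\qquad\|\A_nP_tf\|_1\le\frac{CV(f)}{t^{1/2}},\qquad\|\A_nP_tf\|_2\le\frac{CV(f)}{t^{3/4}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define $k$ by $k(x)=0$ and $Dk(z)=(z-x+\frac12)/n$. Then $\A_nk=1$. Since $r_z\ge1/n$, we have $k(y)\ge(y-x)^2/(2n^2)$. Also $k(a),k(b)\le\frac{b-a}n\sum_{a\le z<b}r_z$. Optional stopping and Fatou's lemma give both claims.

(b) The function $q=DP_tg$ solves
\[
\partial_tq(x)=c_x\big(q(x+1)+q(x-1)-2q(x)\big).
\]
The right-hand side is a bounded Markov generator with reversible measure $(r_x)$. Hence $\|q\|_\infty$ and $\sum_xr_x|q(x)|$ do not increase in time.

For the remaining bound, run independent walks from $x$ and $x+1$ until they meet. Let $S_s$ be the total resistance between them, so that $S_0=r_x$. Put $\lambda=\sqrt{2t}$ and $\Psi(z)=1-(1-z/\lambda)_+^2$. Each walk has zero drift in the resistance coordinate, because $c_zr_z=n$ for all $z$. So the drift of $\Psi(S)$ is a sum of four second-order Taylor remainders, all nonpositive by concavity. While $0<S<\lambda$, each of the two inward jumps, across a bond $z$ say, contributes $-c_zr_z^2/\lambda^2\le-1/\lambda^2$. If $\tau'$ is the exit time of $S$ from $(0,\lambda)$, it follows that
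\[
\mb E\,\Psi(S_{t\wedge\tau'})+t^{-1}\mb E(t\wedge\tau')\le\Psi(r_x)\le2r_x/\lambda .
\]
The left-hand side bounds the probability that the walks have not met by time $t$. Coupling them after they meet gives $|\nabla P_tg(x)|\le\sqrt{2/t}\,r_x\osc(g)$.

(c) First, $\mc E_n(P_tf)\le\|DP_tf\|_\infty V(P_tf)$. Next, summation by parts gives
\[
\la\A_nP_tf,g\ra=-\sum_x\nabla f(x)\,DP_tg(x),
\]
and (b) yields the $L^1$ bound. For $g\in L^2$ the same quantity equals $-\mc E_n(P_{t/2}f,P_{t/2}g)$, and $\mc E_n(P_{t/2}g)\le\|g\|_2^2/t$ by the spectral theorem. The Cauchy--Schwarz inequality gives the $L^2$ bound.
\end{proof}

Integrating (c) in time, and applying Chebyshev's inequality to (a), we obtain
\begin{gather}
\|P_tf-f\|_1\le CV(f)\,t^{1/2},\qquad\|P_tf-f\|_2\le CV(f)\,t^{1/4},\label{incr}\\
\big|P_t(g\one_{[-L,L]^c})\big|\le Ct\|g\|_\infty L^{-2}\quad\text{on }[-L/2,L/2],\quad L\ge8.\label{tail}
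\end{gather}

\subsection{Convergence of semigroups and gradients}
From now on the rates converge to $(U,W,F)$. Put $\|g\|_*=\|g\|_2+\|\A_ng\|_2$. We view $Dg$ as the piecewise linear function on $\R$ with value $Dg(x)$ at $x/n$.

\begin{lemma}\label{lem:comp}
For every compact $K\subset U$ and every $g\in\ell^2(\Z)$,
\begin{equation}\label{sob}
\|Dg\|_{H^1(\R)}\le C\|g\|_*,\qquad\sup_{x/n\in K}|g(x)|\le C_K\|g\|_* .
\end{equation}
Suppose that $\sup_n\|g_n\|_*<\infty$ and $g_n\to g$ weakly in $L^2$. Then:
\begin{enumerate}[\rm(a)]
\item $g$ is in the domain of $\A$, $\A_ng_n\to\A g$ weakly, and $\liminf_n\mc E_n(g_n)\ge\mc E(g)$;
\item $Dg_n$ converges locally uniformly to a continuous version of $\nabla_Wg$;
\item if $x_n/n\to u\in U$, all limit points of $g_n(x_n)$ lie between $g(u^-)$ and $g(u^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(Dg)'=\A_ng$ and $\|Dg\|_2^2\le\mc E_n(g)\le\|g\|_2\|\A_ng\|_2$. This is the first bound in \eqref{sob}. The derivative of the step function $g$ is the measure $Dg\,W_n$, and $W_n$ is locally bounded on $U$. This gives the second bound.

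Along a subsequence, $q_n=Dg_n$ converges to some $q$, weakly in $H^1$ and locally uniformly. Since $\int q_n^2\,dW_n$ is bounded, Definition~\ref{def:rates}(ii) forces $q=0$ outside $U$. By (i), $\nabla_Wg=q$ and $\mc E(g)\le\liminf\mc E_n(g_n)$.

For $\eps>0$, the function $q^\eps=\operatorname{sign}(q)(|q|-\eps)_+$ is in $H^1$ and has compact support in $U$. Hence
\[
\int q^\eps\,\nabla_Wk\,dW=-\int(q^\eps)'k\,du
\]
for every $k$ in the domain of $\mc E$. As $\eps\to0$, $q^\eps\to q$ in $L^2(W)$ and $(q^\eps)'\to q'$ in $L^2(du)$. Thus $\mc E(g,k)=-\la q',k\ra$, that is, $\A g=q'$. This determines $q$ independently of the subsequence, and proves (a) and (b).

For (c), take a regular interval $I=[v,w)$ with $u$ in its interior. For $x/n\in I$,
\[
g_n(x)=g_n(\lceil nv\rceil)+\int_{[v,x/n)}q_n\,dW_n .
\]
Integrating over $I$ and using weak convergence shows that $g_n(\lceil nv\rceil)\to g(v)$. So $g_n(x_n)$ equals $g(v)+q(u)W_n([v,x_n/n))$, up to an error that vanishes when $n\to\infty$ and then $I$ shrinks to $u$. In this limit $g(v)\to g(u^-)$, and the limit points of $W_n([v,x_n/n))$ lie in $[0,W(\{u\})]$. Finally, $q(u)W(\{u\})=g(u^+)-g(u^-)$.
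\end{proof}

By the spectral theorem, $\|P_tg\|_*\le C_t\|g\|_2$ for $t>0$. Taking $g=\one_{\{y\}}$ in \eqref{sob} gives
\begin{equation}\label{kernel}
\sup_{x/n\in K}\ \sup_{y\in\Z}\ p_t(x,y)\le C_{K,t}\,n^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:semi}
Let $t>0$.
\begin{enumerate}[\rm(a)]
\item If $g_n\to g$ weakly in $L^2$, then $P_tg_n\to T_tg$ weakly, and Lemma~\ref{lem:comp} applies to this sequence. If $g_n\to g$ strongly, then $P_tg_n\to T_tg$ strongly and $\mc E_n(P_tg_n)\to\mc E(T_tg)$.
\item For bounded $g$, the functions $T_t(g\one_{[-L,L]})$ converge locally uniformly as $L\to\infty$. The limit, denoted $T_tg$, has one-sided limits on $U$ and is continuous there away from the atoms. If the $g_n$ are uniformly bounded and converge weak-$*$ to $g$, then Lemma~\ref{lem:comp}{\rm(c)} holds for $P_tg_n$ and $T_tg$.
\item If $f_n$ is admissible with limit $f$, then $P_tf_n-f_n\to T_tf-f$ in $L^1\cap L^2$.
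\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Pi_n$ be the orthogonal projection onto step functions, and put $\mc R_n=(1-\A_n)^{-1}\Pi_n$. For $f\in L^2$, Lemma~\ref{lem:comp} shows that $k_n=\mc R_nf$ converges weakly to $k=(1-\A)^{-1}f$. Moreover,
\[
\|k_n\|_2^2+\mc E_n(k_n)=\la f,k_n\ra\to\la f,k\ra=\|k\|_2^2+\mc E(k).
\]
Since $\liminf\mc E_n(k_n)\ge\mc E(k)$, the convergence is strong. Continuous functions of the self-adjoint contractions $\mc R_n$ therefore converge strongly. In particular $P_t\Pi_n\to T_t$ strongly, and the weak statement follows by symmetry. The energies converge because $\mc E_n(P_tg_n)=-\la P_tg_n,\A_nP_tg_n\ra$.

(b) By (a), the estimate \eqref{tail} passes to $T_t$. All the claims hold for truncated functions and survive locally uniform approximation.

(c) By (a) and \eqref{tail}, the convergence holds in $L^1_{\rm loc}$. We have
\[
P_tf_n-f_n=\sum_y\nabla f_n(y)(P_tH^n_y-H^n_y),\qquad|P_tH^n_y-H^n_y|(x)\le1\wedge\frac{2n^2t}{(x-y-\frac12)^2}.
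\]
The measures $\sum_y|\nabla f_n(y)|\delta_{y/n}$ are bounded and tight, so the $L^1$ tails are uniformly small. This gives convergence in $L^1$, and uniform boundedness gives convergence in $L^2$.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $f_n$ be admissible with limit $f$, and let $t\le T$. Put
\[
G_n(s,\cdot)=\one_{\{s<t\}}DP_{t-s}f_n,\qquad G(s,\cdot)=\one_{\{s<t\}}\nabla_WT_{t-s}f .
\]
Then $G\in L^2(ds\,dW)$, and for every $\Phi\in C_c((0,T)\times U)$,
\[
\|G_n-\Phi\|_{L^2(ds\,dW_n)}\to\|G-\Phi\|_{L^2(ds\,dW)} .
\]
\end{lemma}

\begin{proof}
Suppose first that $f_n\to f$ in $L^2$ and $\sup_nV(f_n)<\infty$. For fixed $s$, expand the square. The three terms converge by Lemmas~\ref{lem:semi}(a) and \ref{lem:comp}(b). Lemma~\ref{lem:rw}(c) allows dominated convergence in $s$. This covers $f\in\mc B$.

For $f=H_u$, let $k^L$ be $0$ on $(-\infty,L]$, $1$ on $[2L,\infty)$, and linear in between. The first case applies to $f_n-k^L$. By Lemma~\ref{lem:rw}(b),
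\[
\mc E_n(P_sk^L)\le\|Dk^L\|_\infty V(k^L)\le1/L
\]
for all $n$ and $s$. It follows that $\nabla_WT_s(f-k^L)$ is Cauchy in $L^2(W)$ as $L\to\infty$, uniformly in $s$. Its limit is $\nabla_WT_sf$, since $T_sk^L\to0$ locally uniformly. Letting $n\to\infty$ and then $L\to\infty$ finishes the proof.
\end{proof}

\section{Estimates on correlations}\label{s4}

In this section the initial configurations are deterministic and converge weak-$*$ to $\rho_0$. For a finite set $A$, write $\eta(A)=\prod_{x\in A}\eta(x)$. Andjel's inequality \cite{And} states that, for a symmetric exclusion process with a deterministic initial state,
\begin{equation}\label{andjel}
\E\,\eta_t(A\cup B)\le\E\,\eta_t(A)\;\E\,\eta_t(B)\qquad\text{if }A\cap B=\emptyset .
\end{equation}

\subsection{Decay of correlations}

\begin{lemma}\label{lem:time}
For finite sets $A,B$ and $s\le t$,
\[
\Cov(\eta_s(A),\eta_t(B))\le\sum_{x\in A}\sum_{y\in B}p_{t-s}(x,y).
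\]
\end{lemma}

\begin{proof}
By self-duality, $\E[\eta_t(B)\mid\eta_s]$ is the average of $\eta_s(B')$, where $B'$ is the image of $B$ under an independent stirring of duration $t-s$. If $B'\cap A=\emptyset$, then $\Cov(\eta_s(A),\eta_s(B'))\le0$ by \eqref{andjel}. Otherwise this covariance is at most one. A union bound on the probability that $B'$ meets $A$ concludes.
\end{proof}

Let $\mb B_n$ be the generator of $(\mb X,\mb Y)$. A direct computation gives, for $x<y$,
\begin{equation}\label{B}
\mb B_n(g\otimes g)(x,y)=\A_ng(x)\,g(y)+g(x)\,\A_ng(y)-\one_{\{y=x+1\}}\,nr_x\,Dg(x)^2 .
\end{equation}
Put $q_t=D\rho^n_t$ and $\varphi_t(x,y)=\Cov(\eta_t(x),\eta_t(y))$ for $x\ne y$. By duality and \eqref{B},
\begin{equation}\label{phi}
\partial_t\varphi_t(x,y)=\mb B_n\varphi_t(x,y)-\one_{\{y=x+1\}}\,nr_x\,q_t(x)^2,\qquad\varphi_0=0 .
\end{equation}

\begin{lemma}\label{lem:space}
Let $t>0$, let $K\subset U$ be compact, and let $a_n/n\to v$, where $v\in U$ is not an atom. Then $\varphi_s(a_n,y)\to0$, uniformly in $s\in[t/2,t]$ and in $y\ne a_n$ with $y/n\in K$.
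\end{lemma}

\begin{proof}
Write $a=a_n$. Let $k_{s'}(z)$ be the probability that two particles started from $\{a,y\}$ occupy $\{z,z+1\}$ at time $s'$. Duhamel's formula for \eqref{phi} reads
\[
-\varphi_s(a,y)=\int_0^s\sum_zk_{s'}(z)\,c_z\big(\nabla\rho^n_{s-s'}(z)\big)^2\,ds'.
\]
Put $\pi_{s'}=p_{s'}(a,\cdot)+p_{s'}(y,\cdot)$. The stirring construction and \eqref{andjel} give, respectively,
\[
k_{s'}(z)\le p_{s'}(a,z)+p_{s'}(a,z+1),\qquad k_{s'}(z)\le\|\pi_{s'}\|_\infty\,\pi_{s'}(z).
\]
Let $\Gamma_s(z)=c_z(\nabla\rho^n_s(z))^2+c_{z-1}(\nabla\rho^n_s(z-1))^2$. Differentiating $s'\mapsto P_{s'}[(\rho^n_{s-s'})^2]$ shows that, for $\delta\le s$ and every $x$,
\[
\int_0^\delta P_{s'}\Gamma_{s-s'}(x)\,ds'=\Var_x\big(\rho^n_{s-\delta}(\mb X_\delta)\big)\le\tfrac14 .
\]
Fix $\delta\le t/4$. Use the first bound on $k_{s'}$ for $s'\le\delta$ and the second for $s'>\delta$. Since $\|\pi_{s'}\|_\infty$ is nonincreasing,
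\[
|\varphi_s(a,y)|\le\Var_a\big(\rho^n_{s-\delta}(\mb X_\delta)\big)+\tfrac12\|\pi_\delta\|_\infty .
\]
The last term tends to zero by \eqref{kernel}. By Lemma~\ref{lem:rw}(a,b), for $\kappa>0$ and $n$ large, the variance is at most
\[
\frac8t\,W_n([v-2\kappa,v+2\kappa])^2+\frac{2\delta}{\kappa^2}.
\]
Let $n\to\infty$, then $\delta\to0$, then $\kappa\to0$.
\end{proof}

\subsection{Correlations on a short interval}
Recall the notation of \eqref{Fn}, and introduce the weighted local time
\[
\Lambda_t=\int_0^tn\,r_{\mb X_s}\one_{\{\mb Y_s=\mb X_s+1\}}\,ds .
\]
Since $Dh=1/R$ on $[a,b)$, \eqref{B} shows that $h(\mb X)h(\mb Y)+R^{-2}\Lambda$ is a martingale up to time $\tau$. Hence, for $a\le x<y\le b$,
\begin{equation}\label{gamma}
\gamma(x,y):=R^{-2}\,\mb E_{(x,y)}\Lambda_\tau=h(x)h(y)-\mb E_{(x,y)}\big[h(\mb X_\tau)h(\mb Y_\tau)\big]\in[0,1].
\end{equation}
In particular,
\begin{equation}\label{Fn2}
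F_n(I)=1-2\sum_{a\le x<b}\theta_x\big[h(x)h(x+1)-\gamma(x,x+1)\big].
\end{equation}

The next result identifies the intensity of the noise.

\begin{proposition}\label{prop:activity}
For every $t>0$ and every regular interval $I_0$,
\[
\sum_{x/n\in I_0}r_x\,\E\big(\nabla\eta_t(x)\big)^2\to\int_{I_0}\sigma_t\,dW .
\]
\end{proposition}

\begin{proof}
\textbf{1st Step: truncation.} Delete the initial particles outside $[-L,L]$ and keep the same clocks. By \eqref{tail}, both sides change by $O(L^{-2})$, uniformly in $n$. So we may assume that $\|\eta_0\|_2$ is bounded. The spectral theorem then bounds $\|\rho^n_s\|_*$ and $\|\A_n\rho^n_s\|_*$ for $s\ge t/2$. By \eqref{sob}, for $s,s'\in[t/2,t]$,
\begin{equation}\label{holder}
|q_s(x)|\le C,\qquad|q_s(x)-q_{s'}(x')|\le C\big(|s-s'|+|(x-x')/n|^{1/2}\big).
\end{equation}

\textbf{2nd Step: one cell.} Let $I=[v,w)\subset I_0$ be regular, of length at most $\eps$, where $\delta:=\sqrt\eps\le t/2$. The constants below do not depend on $I$ or $\eps$, and $o(1)$ refers to $n\to\infty$ with $I$ fixed. Note that $R\le W_n(I_0)\le C$. Put
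\[
\Delta=\rho^n_t(b)-\rho^n_t(a),\qquad\bar q=\frac\Delta R=\sum_{a\le x<b}\theta_xq_t(x).
\]
By \eqref{holder}, $|q_{t-s}(z)-\bar q|\le C\sqrt\eps$ for $s\le\delta$ and $a\le z<b$. In particular,
\begin{equation}\label{mean}
\rho^n_t(x)=\rho^n_t(a)+\Delta\,h(x)+O(\sqrt\eps),\qquad a\le x\le b .
\end{equation}

The time $\tau$ is at most the hitting time of $\{a,b\}$ by either stirring particle. So Lemma~\ref{lem:rw}(a) gives $\mb P(\tau>\delta)\le C\sqrt\eps$ for $n$ large. Dynkin's formula and \eqref{phi} give, for $a\le x<y\le b$,
\[
\varphi_t(x,y)=\mb E_{(x,y)}\,\varphi_{t-\tau\wedge\delta}(\mb X_{\tau\wedge\delta},\mb Y_{\tau\wedge\delta})-\mb E_{(x,y)}\int_0^{\tau\wedge\delta}q_{t-s}(\mb X_s)^2\,d\Lambda_s .
\]
On $\{\tau\le\delta\}$, one particle is at $a$ or $b$ at time $\tau$. By Lemma~\ref{lem:space}, the first term is therefore $O(\sqrt\eps)+o(1)$. In the second term, replacing $q_{t-s}$ by $\bar q$ costs $O(\sqrt\eps)$, since $\mb E\Lambda_\tau\le R^2$. By the Markov property and \eqref{gamma}, $\mb E[\Lambda_\tau-\Lambda_{\tau\wedge\delta}]\le R^2\,\mb P(\tau>\delta)$. We conclude that, uniformly in $x$ and $y$,
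\begin{equation}\label{cov}
\varphi_t(x,y)=-\Delta^2\gamma(x,y)+O(\sqrt\eps)+o(1).
\end{equation}

Now insert \eqref{mean} and \eqref{cov} into
\[
\E(\nabla\eta_t(x))^2=\rho^n_t(x)+\rho^n_t(x+1)-2\rho^n_t(x)\rho^n_t(x+1)-2\varphi_t(x,x+1),
\]
and average with the weights $\theta_x=\nabla h(x)$. We have $\sum_x\theta_x(h(x)+h(x+1))=1$ by telescoping. Writing $\varrho=\rho^n_t(a)$ and using \eqref{Fn2}, the average equals, up to $O(\sqrt\eps)+o(1)$,
\[
2\chi(\varrho)+\Delta(1-2\varrho)+(F_n(I)-1)\Delta^2=\chi(\varrho)+\chi(\varrho+\Delta)+F_n(I)\Delta^2 .
\]
By Lemma~\ref{lem:semi}(b), $\rho^n_t(a)\to\rho_t(v)$ and $\rho^n_t(b)\to\rho_t(w)$. Also $R\to W(I)$. Therefore
\begin{equation}\label{cell}
\sum_{x/n\in I}r_x\,\E(\nabla\eta_t(x))^2=W(I)\big[\sigma^n_I+O(\sqrt\eps)\big]+o(1),
\end{equation}
where $\sigma^n_I=\chi(\rho_t(v))+\chi(\rho_t(w))+F_n(I)(\rho_t(w)-\rho_t(v))^2$.

\textbf{3rd Step: summation.} Partition $I_0$ into finitely many regular intervals of length at most $\eps$. By Definition~\ref{def:rates}(iii), we can arrange that each atom $u$ of mass at least $\eps$ lies in a cell $I$ with $\limsup_n|F_n(I)-F(u)|\le\eps$. Let $I(u)$ be the cell containing $u$. For every $u\in I_0$,
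\[
\lim_{\eps\to0}\limsup_{n\to\infty}|\sigma^n_{I(u)}-\sigma_t(u)|=0 .
\]
At an atom this follows from the choice of the cell. Elsewhere it follows from the continuity of $\rho_t$ and the bound $|F_n|\le1$. Summing \eqref{cell} over the cells and using dominated convergence proves the proposition.
\end{proof}

\section{Proof of the fluctuation theorems}\label{s5}

\subsection{Associated martingales}
The processes
\[
M_t(x)=J_t(x)-c_x\int_0^t(\eta_s(x)-\eta_s(x+1))\,ds
\]
are orthogonal martingales with brackets $c_x\int_0^t(\nabla\eta_s(x))^2ds$. For deterministic $G$, set
\[
\mc N^n(G)=\frac1{\sqrt n}\sum_x\int_0^Tr_x\,G(s,x/n)\,dM_s(x).
\]
This is the terminal value of a martingale. Its jumps are at most $n^{-1/2}\sup_{s,x}r_x|G(s,x/n)|$, and its bracket is
\begin{equation}\label{bracket}
\int_0^T\sum_xr_x\,G(s,x/n)^2(\nabla\eta_s(x))^2\,ds\le\|G\|^2_{L^2(ds\,dW_n)} .
\end{equation}

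For $V(f)<\infty$ and $G(s,\cdot)=\one_{\{s<t\}}DP_{t-s}f$, we claim that
\begin{equation}\label{mild}
\sum_x\nabla f(x)J_t(x)=\sum_x(P_tf-f)(x)\,\eta_0(x)+\sqrt n\,\mc N^n(G).
\end{equation}
With finitely many particles, the left-hand side is $\sum_xf(x)(\eta_t(x)-\eta_0(x))$, and \eqref{mild} is It\^o's formula for $s\mapsto\sum_xP_{t-s}f(x)\eta_s(x)$. In general, truncate $\eta_0$ and keep the same clocks. As the truncation is removed, the trajectory at each fixed bond is eventually unchanged, almost surely. All three terms then converge by dominated convergence, using \eqref{incr}, \eqref{bracket} and Lemma~\ref{lem:rw}(c).

In particular, $\mc Z^n_t(f)=\mc N^n(G)$. In the next two subsections the initial configurations are deterministic and converge weak-$*$ to $\rho_0$.

\subsection{Tightness}
Let $f=f_n$ be admissible, so that $V(f)\le C$. For $s<t$, the increment $\mc Z^n_t(f)-\mc Z^n_s(f)$ is the terminal value of a martingale with jumps at most $Cn^{-1/2}$. By \eqref{bracket}, its bracket is at most
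\[
\int_0^{t-s}\mc E_n(P_{s'}f)\,ds'+\int_0^s\mc E_n\big(P_{s'}(P_{t-s}f-f)\big)\,ds'\le C\sqrt{t-s}.
\]
Here we used Lemma~\ref{lem:rw}(c), \eqref{incr}, and $\int_0^\infty\mc E_n(P_{s'}g)\,ds'\le\frac12\|g\|_2^2$.

A martingale with bracket at most $v$ and jumps at most $j$ satisfies Bernstein's inequality $\mathbb P(|M|\ge\lambda)\le2e^{-\lambda^2/(2v+2j\lambda)}$; see \cite[Lemma 2.1]{vdG}. Hence
\[
\E|\mc Z^n_t(f)-\mc Z^n_s(f)|^8\le C\big((t-s)^2+n^{-4}\big).
\]
By Kolmogorov's criterion, the linear interpolations of $\mc Z^n(f)$ on a grid of mesh $Tn^{-2}$ are tight in $\mc C([0,T],\R)$.

On one grid interval, the oscillation of $\mc Z^n(f)$ is at most $n^{-1/2}\sum_x|\nabla f(x)|(\nu_x+T)$. Here $\nu_x$ counts the rings of the clock at bond $x$, and is Poisson with mean at most $T$. The eighth moment of this bound is $O(n^{-4})$, and there are $n^2$ intervals. So $\mc Z^n(f)$ is uniformly close to its interpolation in probability. It is therefore tight, with continuous limit points.

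\subsection{Characterization of the limit}
Let $\Phi\in C_c((0,T)\times U)$. The martingale associated with $\mc N^n(\Phi)$ has jumps $O(n^{-1/2})$. By Proposition~\ref{prop:activity} and dominated convergence, the mean of its bracket at time $t$ tends to $\int_0^t\int\Phi^2\sigma_s\,dW\,ds$.

To bound the variance of the bracket, write
\[
(\nabla\eta(x))^2=\eta(x)+\eta(x+1)-2\eta(x)\eta(x+1),
\]
and treat the three terms separately. The weights $r_x\Phi^2$ are nonnegative and have bounded sum. By Lemma~\ref{lem:time}, each of the three variances is at most
\[
C\int_0^T\!\!\int_0^T\sup_{x/n\in K,\;y\in\Z}p_{|s-s'|}(x,y)\,ds\,ds'
\]
for some compact $K\subset U$ and $n$ large. This tends to zero by \eqref{kernel} and dominated convergence. So the bracket converges in probability to a deterministic continuous function. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives $\mc N^n(\Phi)\to\mc N(\Phi)$ in distribution. By linearity this holds jointly for finitely many $\Phi$.

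\begin{proof}[Proof of Theorem~\ref{thm:Z}]
By Lemma~\ref{lem:flux} and \eqref{bracket},
\[
\limsup_n\E\big(\mc Z^n_t(f_n)-\mc N^n(\Phi)\big)^2\le\|G-\Phi\|^2_{L^2(ds\,dW)} .
\]
The same bound holds for $\mc Z_t(f)-\mc N(\Phi)$, and it can be made arbitrarily small by the choice of $\Phi$. This proves convergence of the finite-dimensional distributions. With tightness, the theorem follows for every deterministic sequence converging weak-$*$ to $\rho_0$, and likewise along subsequences.

The weak-$*$ topology on $[0,1]$-valued functions has a metric $d$. By what we have proved, the bounded-Lipschitz distance to the limit law tends to zero uniformly over initial configurations with $d(\eta_0,\rho_0)\le\delta$, as $n\to\infty$ and then $\delta\to0$. Association means that $d(\eta_0,\rho_0)\to0$ in probability, which concludes the proof.
\end{proof}

\subsection{Density, current and tagged particle}

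\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{mild}, for $V(f)<\infty$,
\begin{equation}\label{split}
\frac1{\sqrt n}\sum_x\nabla f(x)\big(J_t(x)-\E J_t(x)\big)=\Y^n_0(P_tf-f)+\mc Z^n_t(f).
\end{equation}
For summable $f$, the left-hand side equals $\Y^n_t(f)-\Y^n_0(f)$.

By (C), the Cram\'er--Wold device and (V), we have $\Y^n_0(g_n)\to\Y_0(g)$ whenever $g_n\to g$ in $L^1\cap L^2$, jointly for finitely many such sequences. Lemma~\ref{lem:semi}(c) then gives the finite-dimensional convergence of $\Y^n_0(P_tf_n-f_n)$ for admissible $f_n$. The time derivative of this process is $\Y^n_0(\A_nP_tf_n)$. By (V) and Lemma~\ref{lem:rw}(c),
\[
\E\int_0^T|\Y^n_0(\A_nP_tf_n)|^{5/4}\,dt\le C\int_0^Tt^{-15/16}\,dt<\infty .
\]
By H\"older's inequality the process is tight in $\mc C([0,T],\R)$. It is a function of $\eta_0$, so Theorem~\ref{thm:Z} gives its joint convergence with $\mc Z^n$, with independent limits. This proves (a) and (b).

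For (c) we use the conservation of order, as in \cite{JL1}. Put
\[
N_t(x)=J_t(x)+n\la H^n_x-H^n_{o_n},\eta_0\ra .
\]
Then $N_t(x-1)-N_t(x)=\eta_t(x)$. Give the particle at $y$ the label $N_t(y-1)$. Jumps preserve the labels, and the tagged particle has label one. Hence
\[
\{X^n_t\le x\}=\{N_t(x)\le0\}.
\]
By \eqref{mild}, $\E N_t(x)=-m^n_t(x)$. By the argument above, for every $x_n$ with $x_n/n\to u$,
\begin{equation}\label{height}
\frac{N_t(x_n)+m^n_t(x_n)}{\sqrt n}\to\Y_0(T_tH_u-H_o)+\mc Z_t(H_u).
\end{equation}
Moreover $m^n_t(x_n)/n\to m_t(u)$ by Lemma~\ref{lem:semi}(c), and $m^n_t(x)-m^n_t(x-1)=\rho^n_t(x)\in[0,1]$.

For $z\in\R$, let $x_n(z)=\max\{x:m^n_t(x)\le z\sqrt n\}$. Since $m_t$ is nondecreasing with unique zero $u_t$, we have $x_n(z)/n\to u_t$ and $m^n_t(x_n(z))=z\sqrt n+O(1)$. Thus
\[
\big\{m^n_t(X^n_t)\le z\sqrt n\big\}=\{N_t(x_n(z))\le0\}=\Big\{\frac{(N_t+m^n_t)(x_n(z))}{\sqrt n}\le z+O(n^{-1/2})\Big\}.
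\]
Together with \eqref{height}, this proves the first limit in (c), jointly with the others.

Suppose that $\rho_t$ is continuous and positive at $u_t\in U$. By Lemma~\ref{lem:semi}(b), $\rho^n_t(y_n)\to\rho_t(u_t)$ whenever $y_n/n\to u_t$. Hence $x_n(z)-\bar x^n_t=(z/\rho_t(u_t)+o(1))\sqrt n$, and the second limit follows.
\end{proof}

\section{The case of one slow bond}\label{s6}

For $f\in\mc S_\beta$, the curve $t\mapsto T_tf$ is smooth in $\mc S_\beta$ on $[0,T]$, with derivative $(T_tf)''$. For $\beta<1$ this is a property of the heat semigroup on the Schwartz space. For $\beta>1$, apply that property to the even extensions of the two halves of $f$. For $\beta=1$, as in \cite{FGN2}, apply it to the even part of $f$ and to the odd extension of $v=2\alpha f_{\rm odd}-f'_{\rm odd}$ from $(0,\infty)$. One recovers $f_{\rm odd}(u)=\int_u^\infty e^{-2\alpha(z-u)}v(z)\,dz$ for $u>0$.

We use Mitoma's theorem \cite{Mit}. For processes in the dual of a nuclear Fr\'echet space, it says that tightness for each test function implies tightness, and that convergence of the finite-dimensional distributions then implies weak convergence. Since $\mc S_\beta\subset\mc B$ is dense in $L^1\cap L^2$, Theorem~\ref{thm:one}(a) follows from Theorem~\ref{thm:main}(a). For the other two parts we start from
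\begin{equation}\label{split2}
\Y^n_t(f)=\Y^n_0(P_tf)+\mc Z^n_t(f),
\end{equation}
and compare $P_t$ with $T_t$.

\subsection{Expansion of the semigroup}
We correct the test functions, in the spirit of \cite{JL2}. Fix $\omega\in C_c^\infty(\R)$ equal to one near $0$, and define
\[
\begin{array}{llll}
\beta<1:&\eps_n=r_0-1/n,&\ell(g)=g'(0),&\psi=\omega\one_{(0,\infty)};\\[2pt]
\beta=1:&\eps_n=0,&\ell=0,&\psi=0;\\[2pt]
\beta>1:&\eps_n=1/r_0,&\ell(g)=g(0^+)-g(0^-),&\psi(u)=u\,\omega(u).
\end{array}
\]
For $\beta\ne1$, $\eps_n$ is of exact order $n^{-|\beta-1|}$. Second derivatives are taken away from $0$ and extended by left continuity.

\begin{lemma}\label{lem:exp}
Let $f\in\mc S_\beta$, and put
\[
e_s=\ell(T_sf)\psi''-\ell(T_sf'')\psi,\qquad k^n_t=-\ell(f)P_t\psi+\int_0^tP_{t-s}e_s\,ds .
\]
Then, with all functions read on the lattice,
\[
\sup_{t\le T}\big\|P_tf-T_tf-\eps_n\big(\ell(T_tf)\psi+k^n_t\big)\big\|_1\le C/n .
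\]
\end{lemma}

\begin{proof}
For $g$ in a bounded subset of $\mc S_\beta$, let $\tilde g=g+\eps_n\ell(g)\psi$. By Taylor's formula and the boundary conditions, the three numbers $D\tilde g(-1)$, $D\tilde g(0)$ and $D\tilde g(1)$ agree up to $O(1/n)$. Their common value is $g'(0^\pm)$ if $\beta\le1$, and $\eps_n\ell(g)$ if $\beta>1$. Hence $\A_n\tilde g=O(1)$ at the sites $0$ and $1$. At all other sites,
\[
|\A_n\tilde g(x)-\tilde g''(x/n)|\le Cn^{-1}(1+|x/n|)^{-2}.
\]
Thus $\|\A_n\tilde g-\tilde g''\|_1\le C/n$.

Taking $g_s=T_sf$, we get $\|(\A_n-\partial_s)\tilde g_s-\eps_ne_s\|_1\le C/n$. The lemma follows from
\[
P_t\tilde g_0-\tilde g_t=\int_0^tP_{t-s}(\A_n-\partial_s)\tilde g_s\,ds,
\]
because $P_t$ is a contraction in $L^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}(b)}
Let $\bar\eta_0=\eta_0-\rho^n_0$. Since $|\Y^n_0(g)|\le\sqrt n\|g\|_1$, Lemma~\ref{lem:exp} gives
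\[
\sup_{t\le T}|\Y^n_0(P_tf-T_tf)|\le\frac C{\sqrt n}+C\sqrt n\,\eps_n\max_{k\in\{\psi,\psi''\}}\sup_{t\le T}|\la\bar\eta_0,P_tk\ra| .
\]
For the values of $\beta$ in question, $\sqrt n\,\eps_n$ is bounded. The function $\bar\eta_0$ is bounded and tends to zero weak-$*$ in probability. By Lemma~\ref{lem:semi}(c) and \eqref{incr}, $P_tk\to T_tk$ in $L^1$, uniformly in $t\le T$. So the right-hand side tends to zero in probability.

The sequence $\Y^n_0$ is tight in $\mc S'_\beta$, and compact subsets of $\mc S_\beta'$ are equicontinuous. Hence, with probability as close to one as we wish, uniformly in $n$, $|\Y^n_0(\cdot)|$ is bounded by a fixed continuous seminorm. On this event $t\mapsto\Y^n_0(T_tf)$ is Lipschitz with a fixed constant. This process therefore converges in $\mc C([0,T],\R)$ to $\Y_0(T_tf)$, jointly for finitely many $f$. We conclude by \eqref{split2}, Theorem~\ref{thm:Z} and Mitoma's theorem. \qed

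\subsection{Proof of Theorem~\ref{thm:one}(c)}
Choose $\kappa>0$ with $2\kappa<\frac12-|\beta-1|$, and an integer $m>1/(2\kappa)$. Put $\delta=n^{-\kappa}$. By linear independence of the conditions involved, there is $\zeta\in C^\infty_c(\R\setminus\{0\})$ with $|\zeta|\le1/2$ and the following properties.
\begin{itemize}
\item If $\beta<1$: $\int v^i\zeta(v)\,dv=0$ for $0\le i\le m$, and $\int_0^\infty\zeta\ne0$. Set $j=1$.
\item If $\beta>1$: $\zeta$ is supported in $(0,\infty)$, $\int v^i\zeta(v)\,dv=0$ for even $i\le m$, and $\int v\zeta(v)\,dv\ne0$. Set $j=2$.
\end{itemize}
Let $\zeta_n(x)=\zeta(x/(n\delta))$. To sample $\mu_n$, choose a fair sign $S$. Given $S$, let the $\eta_0(x)$ be independent Bernoulli variables with parameters $\frac12+S\zeta_n(x)$. Then $\rho^n_0\equiv1/2$, and $\mu_n$ is associated with the profile $1/2$. Moreover,
\begin{equation}\label{dipole}
\Y^n_0(g)=S\sqrt n\,\la\zeta_n,g\ra+\widetilde\Y^n(g),\qquad\E\,\widetilde\Y^n(g)^2\le\|g\|_2^2,
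\end{equation}
where $\widetilde\Y^n$ is the field centred conditionally on $S$. By the Lindeberg theorem, $\widetilde\Y^n$ converges to white noise of variance $1/4$.

For a fixed bounded function $g$ of bounded variation,
\[
\la\zeta_n,g\ra=\delta\int\zeta(v)g(\delta v)\,dv+O(1/n).
\]
For $g\in\mc S_\beta$, Taylor's formula and the vanishing moments give $\la\zeta_n,g\ra=O(\delta^{m+1}+1/n)=o(n^{-1/2})$. Hence $\Y^n_0$ converges to the same white noise. In contrast, $|\la\zeta_n,\psi\ra|\ge c\,\delta^j$ for some $c>0$ and $n$ large.

Choose $f\in\mc S_\beta$ and $t>0$ with $\ell(T_tf)\ne0$. This is possible by continuity at $t=0$. We claim that $k=k^n_t$ satisfies
\begin{equation}\label{small}
\la\zeta_n,k\ra=o(\delta^j).
\end{equation}
Integration by parts gives
\[
\A_n\int_0^tP_{t-s}e_s\,ds=P_te_0-e_t+\int_0^tP_{t-s}\partial_se_s\,ds .
\]
So $\|k\|_*\le C$, and clearly $\|k\|_\infty\le C$. By \eqref{sob}, $Dk$ is uniformly bounded and uniformly $\frac12$-H\"older.

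If $\beta<1$, the oscillation of $k$ on the support of $\zeta_n$ is at most $C(\delta+r_0)=o(1)$. If $\beta>1$, then $Dk(0)^2\le\mc E_n(k)/r_0\to0$. So $Dk=o(1)$ on $[0,C\delta]$, and the oscillation is $o(\delta)$. Since $\|\zeta_n\|_1=O(\delta)$ and $\la\zeta_n,1\ra=O(1/n)=o(\delta^2)$, the claim \eqref{small} follows in both cases.

Lemma~\ref{lem:exp} and \eqref{small} now give, for some $c'>0$,
\[
\sqrt n\,|\la\zeta_n,P_tf\ra|\ge c'\sqrt n\,\eps_n\delta^j-o(1)\to\infty,
\]
by the choice of $\kappa$. In \eqref{split2} and \eqref{dipole}, the other terms $\widetilde\Y^n(P_tf)$ and $\mc Z^n_t(f)$ are bounded in $L^2$. Hence $|\Y^n_t(f)|\to\infty$ in probability. \qed

\appendix
\section{Auxiliary results on the Fano factor}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
(a) Pass to a subsequence along which $W_n(O)$ converges in $[0,\infty]$ for every open interval $O$ with rational endpoints. Let $U$ be the union of those intervals for which the limit is finite. Then (ii) holds, and Helly's theorem gives (i) along a further subsequence.

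For each of the countably many atoms, choose regular intervals shrinking to it. By a diagonal argument, $F_n(I)$ converges for all of these intervals along a further subsequence. Take for $F(u)$ any accumulation point of the limits attached to $u$.

(b) Summing $h(x+1)^3-h(x)^3=\theta_x^3+3\theta_xh(x)h(x+1)$ turns \eqref{Fn2} into
\begin{equation}\label{cubes}
F_n(I)=\frac13+\frac23\sum_{a\le x<b}\theta_x^3+2\sum_{a\le x<b}\theta_x\gamma(x,x+1).
\end{equation}
Since $\gamma\ge0$, and since $F_n\le1$ by \eqref{Fn}, we get $1/3\le F\le1$. If one bond carries the atom, then $\theta_{x_n}\to W(\{u\})/W(I)$. This ratio tends to one as $I$ shrinks, so \eqref{cubes} gives $F(u)=1$.

(c) Fix $\lambda\in[0,1]$ and integers $k_n\to\infty$ with $k_n=o(n)$. Set
\[
r_0=\frac1n+\frac\lambda\alpha,\qquad r_x=\frac1n+\frac{1-\lambda}{\alpha k_n}\quad(1\le x\le k_n),\qquad r_x=\frac1n\quad\text{otherwise}.
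\]
Then $W_n\to du+\alpha^{-1}\delta_0$. For $I=[-\eps,\eps)$ we have $\theta_0\to\lambda/(1+2\alpha\eps)$ and $\theta^*:=\max_{x\ne0}\theta_x\to0$. By definition,
\[
\gamma=\frac nR\,\mb E\int_0^\tau\theta_{\mb X_s}\one_{\{\mb Y_s=\mb X_s+1\}}\,ds .
\]
For $a<x<y<b$, a direct computation gives
\[
\mb B_n\big(h\otimes(1-h)\big)(x,y)=-\frac nR(1-\theta_x)\one_{\{y=x+1\}} .
\]
As $h\otimes(1-h)$ takes values in $[0,1]$, the times with $\mb X_s\ne0$ contribute at most $\theta^*/(1-\theta^*)$ to $\gamma$.

The bonds to the left of $0$ have rate $n^2$. So each of the two stirring particles spends an expected time at most $|a|/n^2\le\eps/n$ at $0$ before hitting $a$. The times with $\mb X_s=0$ therefore contribute at most $2\eps/R\le2\alpha\eps$.

Letting $n\to\infty$ and then $\eps\to0$ in \eqref{cubes}, we find $F(0)=\frac13+\frac23\lambda^3$. This takes every value in $[1/3,1]$.
\end{proof}

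\end{document}
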